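# Localization of the exact ground-state Fermi polaron in a strong quasi-periodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mobile impurity in a half-filled sea of fermions, where only the fermions feel a quasi-periodic potential of strength $V$. Localization of this polaron was predicted from a variational ansatz on finite rings. We prove it for the ground state of the full Hamiltonian, uniformly in the system size, in two unbounded strong-coupling regions. The impurity density decays exponentially, the inverse participation ratio stays of order one, and the residue is close to one for both signs of the interaction $U$. The localized region also contains a new transition. The polaron is pinned to a single bond above $|U|=U_c\simeq1.21\,(tV^2)^{1/3}$, where $t$ is the hopping amplitude, and leaves that bond below this line. The line is asymptotically exact for $V\gg t$.

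## I. Introduction

A particle that feels no disorder may still be localized by interacting with particles that do. Cold atoms in bichromatic lattices [1], which realize the Aubry–André model [2], are a natural setting for this effect. Hu, Wang, Yi and Liu [3] considered one clean impurity in a half-filled Aubry–André Fermi sea. They diagonalized Chevy's one particle-hole ansatz [4] on rings of up to 144 sites. They obtained one critical line for localization of the ground state and another for localization of all variational states.

Later studies treated related models by an effective spin chain [5], by the same ansatz [6], or by exact diagonalization and DMRG [7]. For highly excited states, simulations of an impurity in an Anderson insulator have indicated both localization [8] and slow delocalization [9]. On the rigorous side, Mastropietro [10] proved decay of ground-state correlations for weakly interacting fermions that all feel the potential. We know of no proof that a clean impurity is localized by a quasi-periodic Fermi sea. Two features make this difficult. The sea is gapless, and a long ring contains traps whose energies differ by arbitrarily small amounts.

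In this work we give such a proof, with no truncation in particle-hole excitations. Our results are organized by the scale

$$U_c=\Big(\frac{tV^2}{2\Phi_*}\Big)^{1/3}\simeq1.21\,(tV^2)^{1/3},\tag{1}$$

where $\Phi_*$ is the explicit number in Eq. (11). In the summary below, $\eta>0$ is arbitrary, $K$ is a large absolute constant, and $V/t$ is large.

| Regime | Interaction | Exact ground state |
|---|---|---|
| A | $\lvert U\rvert\ge(1+\eta)U_c$ | exponentially localized on a bond |
| below the line | $t\ll\lvert U\rvert\le(1-\eta)U_c$ | negligible weight on the bonds favored in A |
| B | $K\sqrt{tV}\le\lvert U\rvert\le U_c/K$ | exponentially localized on two bonds five sites apart |

The results concern the ground state only. The required $V/t$ is large and has not been estimated, so we do not locate the onset near $V=2t$ reported in Ref. [3].

Several ideas are borrowed. The induction over scales follows the strategy of Fröhlich, Spencer and Wittwer [11] for one particle. The grouping of sites into molecules goes back to Niu and Nori [12]. The commutator identities in Secs. II C and III D are versions of the pull-through formula [13].

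## II. Model Hamiltonian and multiscale approach

As in Ref. [3], the ring has a Fibonacci length $L=F_l$, and $\beta=F_{l-1}/F_l$. The Hamiltonian is

$$H=\sum_x\Big[-t\big(c_x^\dagger c_{x+1}+d_x^\dagger d_{x+1}+\text{H.c.}\big)+v_xn_x+Un_xd_x^\dagger d_x\Big],\tag{2}$$

with $n_x=c_x^\dagger c_x$ and $v_x=V\cos(2\pi\beta x+\theta)$. There is one impurity, whose position is $X$. The chemical potential is zero, so ground states minimize $H$ over all atom numbers. We write $h$ for the one-atom Hamiltonian and $|\mathrm{FS}\rangle$ for its Fermi sea.

For a normalized state $\Psi=\sum_xd_x^\dagger\Psi_x$, put $u_x=\|\Psi_x\|$. The impurity density is $\rho_x=u_x^2$. The residue and inverse participation ratio of Ref. [3] are

$$Z=\sum_x|z_x|^2,\qquad \mathrm{IPR}=Z^{-2}\sum_x|z_x|^4,\qquad z_x=\langle\mathrm{FS}|\Psi_x\rangle .$$

The map $c_x\to(-1)^xc_x^\dagger$ sends $H(U,\theta)$ to $H(-U,\theta+\pi)+U$. For odd $L$ it also reverses the sign of one atomic bond. This sign is harmless, since it can be gauged away on any interval. We therefore take $U>0$; for $U<0$, replace $\theta$ by $\theta+\pi$ throughout. We set $t=1$ and define

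$$W=\min(U,V),\qquad\varepsilon=W/V^2,\qquad\zeta=W^{-3}+V^{-2}.\tag{3}$$

In regimes A and B we have $W\ge V^{1/2}$ and $\varepsilon\ge V^{-3/2}$. The ratio $\zeta/\varepsilon=V^2/W^4+1/W$ is as small as we wish once $K$ and $V$ are large.

Positive constants $c,C,c_j$ may depend on $\eta$ and on fixed lengths. They never depend on $L,\theta,U,V$ or the scale index $n$. Constants in exponents of $V$ are absolute, and $V$ and $L$ are taken large last.

### A. Phases, wells and boxes

Let $\alpha=1-\beta$, which tends to $\alpha_\infty=(3-\sqrt5)/2$. For a real number, $\|\cdot\|$ denotes the distance to the nearest integer. From $\|k\alpha_\infty\|\ge1/(3k)$ and $|\alpha-\alpha_\infty|<1/(2L^2)$ we get

$$\|k\alpha\|\ge\frac1{4k},\qquad1\le k\le L/3.\tag{4}$$

Each site or bond midpoint $p$ has a phase $\varphi_p\equiv\alpha p-\theta/2\pi$ in $[-\frac12,\frac12)$, and $v_x=V\cos2\pi\varphi_x$. Let $b_x$ be the distance from $\varphi_x$ to $\{\pm\frac14\}$, so that $|v_x|\ge4Vb_x$. Since $b_x\ge\frac14\|4\varphi_x\|$, Eq. (4) gives

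$$b_x\ge\frac1{64|x-p|}-|\varphi_p|,\qquad0<|x-p|\le L/12.\tag{5}$$

Call a site *open* if $|\varphi_x|<0.26$, and *blocked* otherwise. A *well* is a bond with two open sites; equivalently, $|\varphi_p|<0.26-\alpha/2\simeq0.069$. We use three elementary facts.

- For $k=1,\dots,7$, $\|k\alpha\|\simeq0.382,\,0.236,\,0.146,\,0.472,\,0.090,\,0.292,\,0.326$. Hence two wells are either five sites apart or at least eight.
- On either side of a well, the next three sites are blocked, open, blocked.
- For a fixed Fibonacci number $F$, any $F$ consecutive site or bond phases lie within $1/F$ of a regular grid. Hence every fixed arc of phases is visited with bounded gaps. Also, $k$ consecutive sites contain at least $0.475k-C$ blocked sites and at most $0.14k+C$ wells, with $C$ absolute.

The traps for the impurity are labeled by *centers* $p$, each with a *core*:

- In regime A, the centers are the bond midpoints, and the core is $\{p\pm\frac12\}$.
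- In regime B, the centers are the sites, and the core is $\{p\pm2,p\pm3\}$.

If $|\varphi_p|\le0.02$, the core consists of one well in A and two wells in B.

An interval $\Lambda$ is *regular* if $b_x\ge c_0/\mathrm{dist}(x,\Sigma)$ for all $x\in\Lambda$. Here $\Sigma$ consists of the two bonds bounding $\Lambda$ and possibly one interior bond, and $c_0$ is a small absolute constant. We put $\gamma_\Lambda=c_0V/|\Lambda|$.

The box $\Lambda_q(p)=\{x:|x-p|\le q\}$ is *admissible* if $q$ is a Fibonacci number with $8\le q\le L/1000$, and $|\varphi_p|\le1/(128q)$. In that case $|\varphi_{p\pm q}|\le1/q$. Applying Eq. (5) at $p$ and at $p\pm q$ shows that an admissible box is regular, with or without a bond next to $p$ included in $\Sigma$. The same argument applies to each of the two intervals between concentric admissible boxes with consecutive Fibonacci radii.

Finally, let $H_J$ be $H$ with the impurity confined to an interval $J$, minus the energy of the free Fermi sea. Its lowest eigenvalue is $E(J)$. If the atoms are also confined to $\Lambda$, we subtract the Fermi-sea energy of $\Lambda$ and write $E^\Lambda(J)$.

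### B. Green function of the atoms at the Fermi level

**Lemma 1.** Let $\Lambda$ be regular with $|\Lambda|\le L/10$. Let $h_\Lambda$ be the restriction of $h$, with the hopping across the interior bond of $\Sigma$ multiplied by any $\lambda\in[0,1]$. For $|\mathrm{Re}\,z|\le\gamma_\Lambda$,

$$\big|(h_\Lambda-z)^{-1}(x,y)\big|\le\frac{CV^{-|x-y|/2}}{\gamma_\Lambda+|\mathrm{Im}\,z|}.\tag{6}$$

*Proof.* Fix $y$, and let $\sigma/4$, with $\sigma=\pm1$, be the nearer of $\pm\frac14$ to $\varphi_y$. Put $s_k=\sin2\pi k\alpha$ and $v_k^0=-\sigma Vs_k$. Then $|v_{y+k}-v_k^0|\le2\pi Vb_y$ for all $k$.

The potential $v^0$ has an explicit zero mode. It is a Jackson $q$-Bessel series [14]; related zero modes at $V=2t$ appear in Ref. [15]. With $r=\mathrm{dist}(y,\Sigma)-\frac12$ and $S_j=s_1\cdots s_j$, we use the truncated series

$$\chi(k)=\sum_{\substack{j,j'\ge0,\ j-j'=k\\ j+j'\le r}}\Big(\frac{-\sigma}V\Big)^{j+j'}\frac{(-1)^{j'}e^{-2\pi i\alpha jj'}}{S_jS_{j'}}.\tag{7}$$

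By Eq. (4), the numbers $0,2\alpha,\dots,2j\alpha$ are at least $1/(8j)$ apart modulo 1. Thus $|S_j|\ge j!/(8j)^j\ge(8e)^{-j}$. It follows that $\chi(0)=1+O(V^{-2})$ and $|\chi(k)|\le C(C/V)^{|k|}$.

The identity $s_{j-j'}=s_je^{2\pi i\alpha j'}-s_{j'}e^{2\pi i\alpha j}$ shows that $v_k^0\chi(k)-\chi(k+1)-\chi(k-1)$ cancels term by term, except at the last order. Placing $\chi$ at $y$, we obtain

$$[(h_\Lambda-z)\chi](k)=(v_{y+k}-v_k^0-z)\chi(k)+R(k).$$

The remainder $R$ is supported on $|k|\le r+1$ and obeys $|R(k)|\le C(C/V)^r$. It includes the effect of the bonds in $\Sigma$. Regularity gives $Vb_y\ge c_0V/(r+1)$ and $|v_y-z|\ge c(Vb_y+|\mathrm{Im}\,z|)$.

Let $N$ be the matrix whose row $y$ is this $\chi$. Since $h_\Lambda$ is symmetric,

$$N(h_\Lambda-z)=\mathrm{diag}(v_y-z)\,(1+B),\qquad|B(y,y+k)|\le(C/V)^{\max(|k|,1)}.$$

The matrix $B$ is small in the norm $\sup_y\sum_kV^{|k|/2}|B(y,y+k)|$, and $N$ is bounded in that norm. The Neumann series for $(1+B)^{-1}$ gives Eq. (6). ∎

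The same factorization works on the whole ring, with $r=\lfloor L/10\rfloor$, whenever all $|v_x|\ge V/L^2$. In that case $h$ has no eigenvalue of modulus below $V/(2L^2)$.

### C. Cutting the Fermi sea

The next lemma replaces the missing spectral gap. It assumes nothing about the Fermi sea outside one box.

**Lemma 2.** Let $\Omega=\Lambda_q(p)$ be admissible. Let the impurity be absent or confined outside $\Omega$. Multiply the atomic hopping across a bond within distance $\frac12$ of $p$ by $\lambda$. Let $E_1(\lambda)\le E_2(\lambda)$ be the two lowest many-body levels of the whole chain. Then:

- $E_1(1)-E_1(0)$ equals the same difference for free atoms on the isolated box $\Omega$, up to $V^{-q/3}$.
- $\min(E_2-E_1,\gamma_\Omega/2)$ changes by at most $V^{-q/3}$ between $\lambda=0$ and $\lambda=1$.

*Proof.* Write $\gamma=\gamma_\Omega$, and let $H\Psi=E\Psi$ with $E\le E_1+\gamma/2$. Let $x_\pm$ be the end sites of $\Omega$ and $x_\pm'$ their outside neighbors. For a real eigenmode $\psi_j$ of $h_\Omega$ with energy $\omega_j>0$, commuting its annihilator $c_j$ through $H$ gives

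$$(H-E+\omega_j)c_j\Psi=\sum_\pm\psi_j(x_\pm)\,c_{x_\pm'}\Psi .$$

Put $a_y=\sum_{\omega_j>0}\psi_j(y)c_j$. Then $a_y\Psi=\sum_\pm k_\pm(H-E)\,c_{x_\pm'}\Psi$, where for $\xi\ge-\gamma/2$

$$k_\pm(\xi)=\sum_{\omega_j>0}\frac{\psi_j(y)\psi_j(x_\pm)}{\omega_j+\xi}=\int\frac{d\omega}{2\pi}\,\frac{(h_\Omega-\gamma-i\omega)^{-1}(y,x_\pm)}{\xi+\gamma+i\omega}.$$

For $y$ on the modified bond, Lemma 1 gives $\|a_y\Psi\|\le CqV^{-q/2}$. The same bound holds for the hole annihilator $\tilde a_y=\sum_{\omega_j<0}\psi_j(y)c_j^\dagger$.

Now insert $c_y=a_y+\tilde a_y^\dagger$ into the hopping term and normal order it. Its expectation in $\Psi$ differs from that in the Fermi sea of $\Omega$ by at most $CqV^{-q/2}$. Integrating the Hellmann–Feynman formula over $\lambda$ proves both claims. ∎

Let $\Lambda=\Lambda_q(p)$ be admissible with $q$ large. The points $p\pm q$ are the midpoints of admissible boxes with radius between $q/256$ and $q/128$. Cut both boundary bonds of $\Lambda$, once with the impurity and once without it. The contributions from outside $\Lambda$ cancel, and

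$$|E(J)-E^\Lambda(J)|\le4V^{-q/768}\qquad\text{for }J\subset\{|x-p|\le0.6q\}.\tag{8}$$

### D. Polaron levels in a short interval

Let $J$ have at most $\ell$ sites, with $\ell$ fixed, and let $U$ and $V$ be large. By adding at most two sites at each end, we arrange that every well in $J$ has two neighbors in $J$ on each side. This creates no new well and does not raise $E(J)$. Lemma 2, with $q=21$, lets us confine the atoms to an interval $\Lambda$ of bounded length at a cost $O(V^{-2})$.

Choose $\delta>0$ small. By Eq. (4), at most one site of $\Lambda$ has $b_x<\delta$, and if there is one, all the others have $b_x\ge10\delta$. A *sea pattern* is the occupation $\sigma_x=1$ for $v_x<0$ and $\sigma_x=0$ otherwise, with either value allowed on that exceptional site.

There are at most two sea patterns, and they have different atom numbers. Every other configuration costs at least $cV$ more. In each of the two number sectors we subtract the lowest free energy of that sector, which can only lower the result.

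A *dimer* is a bond that is empty in the pattern. It is a well with $|\varphi|\le m_++\delta$, where $m_+=\frac14-\frac\alpha2\simeq0.0590$. We find the levels near $-1$ by taking three Schur complements.

1. **Eliminate the other atomic configurations.** Up to $O(V^{-2})$, this leaves the impurity hopping in the potential $U\sigma_x+w_x$, with $0\le w_x\le C/V$. On an empty site, $w_x=\sum_y[\Delta_y^{-1}-(\Delta_y+U)^{-1}]$. The sum runs over occupied neighbors $y$, and $\Delta_y=v_x-v_y$.

2. **Eliminate the sites outside dimers.** At energy $E=-1+O(1/W)$, each dimer site is shifted by
$$-\big[U-E+1/E+O(1/W)\big]^{-1}=-1/U+O(W^{-3}).$$
Dimers five sites apart are joined by an amplitude $-U^{-2}+O(W^{-3})$. Dimers farther apart are separated by at least three occupied sites, so their coupling is $O(W^{-3})$.

3. **Eliminate the antibonding states.** These lie at $+1$ and are coupled by terms $O(V^{-1}+U^{-2})$. They contribute $O(\zeta)$.

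The levels near $-1$ are therefore the eigenvalues of

$$-1-1/U+M+O(\zeta).\tag{9}$$

If there is no dimer, all levels exceed $-C/W$. The matrix $M$ has a $1\times1$ block $g(\varphi)$ for each unpaired dimer. For two dimers five sites apart it has the block

$$\begin{pmatrix}g(\varphi)&-\tau\\-\tau&g(\varphi')\end{pmatrix},\qquad\tau=\frac1{2U^2},\qquad|\varphi|+|\varphi'|=s\equiv2-5\alpha\simeq0.0902 .$$

The diagonal entries are

$$g(m)=\frac12\sum_\pm\frac U{\Delta_\pm(\Delta_\pm+U)},\qquad\Delta_\pm=2V\sin(\pi\alpha)\sin2\pi(\alpha\pm m).\tag{10}$$

On $|m|\le0.07$, each $\Delta_\pm$ is concave, with $\Delta_\pm''=-4\pi^2\Delta_\pm$. The summand is a decreasing convex function of $\Delta_\pm$. Hence $g$ is even and $c\varepsilon\le g''\le C\varepsilon$.

A pair block lies above $g(0)$ exactly when $[g(\varphi)-g(0)][g(\varphi')-g(0)]>\tau^2$. For $U\ll V$ we have $g(m)-g(0)\simeq U\Phi(m)/V^2$, with relative error $O(U/V)$, where

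$$\begin{gathered}\Phi(m)=\frac{\csc^22\pi(\alpha+m)+\csc^22\pi(\alpha-m)-2\csc^22\pi\alpha}{8\sin^2\pi\alpha},\\ \Phi_*=\min_{s-m_+\le m\le m_+}\sqrt{\Phi(m)\Phi(s-m)}.\end{gathered}\tag{11}$$

We evaluate $\Phi_*$ at $\alpha=\alpha_\infty$. The condition on the pair blocks then becomes $U>U_c$.

To find the numerical value, put $w=\sin^22\pi m$ and $S=\sin^22\pi\alpha$. Then $\Phi\propto w[S(3-2S)-w]/(S-w)^2$. The second derivative of $\ln\Phi$ with respect to $2\pi m$ is at most

$$-\frac2w+\frac{4(1-2w)}{S-w}+\frac{8w(1-w)}{(S-w)^2}.$$

This bound increases with $w$. It is below $-12$ at $m=s/2$ and below $3$ at $m=m_+$. The product in Eq. (11) is thus log-concave and is smallest at the endpoints, which gives $\Phi_*\simeq\sqrt{0.644\times0.1246}\simeq0.283$.

We now define an energy $e_*$ and a function $\Gamma$ with $\Gamma(0)=0$ in each regime.

- **Regime A.** Put $e_*+\Gamma(m)=-1-1/U+g(m)$. For small $\delta$, every pair block lies at least $c\varepsilon$ above $g(0)$. This follows from Eq. (11) when $U/U_c$ is bounded, and from $\tau\ll\varepsilon$ otherwise.
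- **Regime B.** Replace $g(m)$ by the lower eigenvalue $g_2(m)$ of the pair block with diagonal entries $g(s/2\pm m)$. Here $m$ is the phase of the site midway between the dimers. Since $\tau\ge cK^3\varepsilon$, every $1\times1$ block lies at least $c\varepsilon$ above $g_2(0)$. Also, $g_2''$ equals the mean of $g''(s/2\pm m)$ up to $O(\varepsilon^2/\tau)$.

In both regimes, $\Gamma$ is even and $c\varepsilon\le\Gamma''\le C\varepsilon$ on $|m|\le0.02$. It is analytic and $O(\varepsilon)$ on a fixed complex disk. Choose $\mu_*\le0.02$ so that $\Gamma(\mu_*)$ is less than the margin $c\varepsilon$ just found, and set

$$\mu(J)=\min\big(\mu_*,\ \min\{|\varphi_p|:\text{the core of }p\text{ lies in }J\}\big).$$

Let $q_0<q_1<\cdots\le L/1000$ be consecutive Fibonacci numbers, with $q_0\ge10^6$ a large absolute constant. For a center with $\varphi_p=m$, let $H_n(m)$ describe atoms on $\Lambda_{q_n}(p)$ and the impurity on $I_n(p)=\{|x-p|\le q_n/2\}$. For $n=0$, we enlarge $I_0$ by at most two sites at each end, as above.

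Let $f_n(m)$ be the lowest level of $H_n(m)$ relative to the free sea of the box, and put $e_n=f_n(0)$. By reflection, $f_n$ is even.

**Lemma 3.** In regimes A and B there is a small constant $\mu_0\le\mu_*/2$ such that:

(a) Every interval with at most $\ell$ sites obeys $E(J)\ge e_0+\Gamma(\mu(J))-C\zeta$.

(b) We have $e_0=e_*+O(\zeta)$. For $|m|\le2\mu_0$, the operator $H_0(m)$ has a gap of at least $c\varepsilon$, and $f_0(m)=e_0+\Gamma(m)+O(\zeta m^2)$.

*Proof.* For (b), Eq. (5) shows that the box has a single sea pattern for small $m$. The three eliminations use only Neumann series, so they remain valid for complex $|m|\le4\mu_0$.

By Eq. (4) and the margins above, the Hermitian matrix $M(0)$ has a simple lowest eigenvalue, separated from the others by $c\varepsilon$. Also $\|M(m)-M(0)\|\le C\varepsilon|m|$. Rouché's theorem gives the gap and an analytic level $f_0(m)=e_*+\Gamma(m)+O(\zeta)$. Evenness and Cauchy's estimate complete (b).

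Part (a) follows from Eq. (9) and the choice of $\mu_*$. ∎

### E. Propagation of the impurity

Write $G_J(x,y)$ for the blocks of $(H_J-E)^{-1}$. These are operators on the atomic Fock space. Call $J$ *clear* at an energy $E\le-0.9$ if every subinterval $J'$ that contains a well obeys

$$E(J')-E\ge c_1\varepsilon\,\mu(J')^2 .$$

Here $c_1$ is a small fixed constant, and the atoms may live on the ring or in a box.

**Lemma 4.** Let $\Psi$ be an eigenvector of energy $E$, with the impurity confined to an interval $I$ or free on the ring. If the window $J=I\cap[x-r,x+r]$ is clear, with $r\le L/8$, then in regimes A and B

$$u_x\le\mu(J)^{-4}\,V^{C_1-r/40}\max_yu_y .\tag{12}$$

*Proof.* The impurity hops only between neighbors. The resolvent identity therefore gives, for $a\le y\le y'\le b$,

$$G_{[a,b]}(a,b)=G_{[a,y-1]}(a,y-1)\;G_{[a,b]}(y,y')\;G_{[y'+1,b]}(y'+1,b),\tag{13}$$

where factors for empty intervals are omitted.

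*Intervals without wells.* Let $\mathcal E\ge0$ be the excitation energy of the free atoms. On a blocked site $y$ we have $v_y\le-0.06V$ and $\|(h-v_y)\delta_y\|\le\sqrt2$. Hence $\delta_y$ is within $C/V$ of a unit vector $f$ in the spectral subspace $h\le v_y/2$.

Since $\mathcal E\ge\frac12|v_y|(1-n_f)$ and $Un_y\ge Wn_f-C$, we get $\mathcal E+Un_y\ge cW$. Every bond in a well-free interval touches a blocked site $y$, and $2u_yu_{y'}\le10u_y^2+u_{y'}^2/10$. Therefore

$$H_J-E\ge\tfrac12+cW\,\mathbf 1_{X\text{ blocked}} .$$

A diagonal block of $G_J$ is thus at most $C/W$ on a blocked site and at most $2$ on an open one. Iterating Eq. (13) over $k$ sites, of which $k_b$ are blocked, gives

$$\|G_{[a,b]}(a,b)\|\le C^kW^{-k_b}.\tag{14}$$

This step requires only that $W$ be large and $E\le-0.9$.

*Clear intervals.* Use Eq. (13) to remove the wells one at a time. Whenever the current subinterval $J'$ has $\mu(J')<\mu_*$, take the well from the core that attains $\mu(J')$. Each removal costs at most $(c_1\varepsilon\mu(J')^2)^{-1}$, and each core is charged at most once.

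By Eq. (4), the $j$th smallest $|\varphi_p|$ among $k$ consecutive centers is at least $(j-1)/(8k)$. Apart from the smallest, the factors $\varphi_p^{-2}$ therefore multiply to at most $e^{16k}$. The counts of Sec. II A give

$$\|G_{[a,b]}(a,b)\|\le\mu(J)^{-2}\,C^k\,V^{\frac32(0.14k)-\frac12(0.475k)+C}\le\mu(J)^{-2}V^{C-k/40}.$$

Finally, $\Psi_x$ is a sum of at most two terms $G_J(x,\text{end})\,\Psi_{\text{outside}}$. We have $G_J(x,b)=G_J(x,x)\,G_{[x+1,b]}(x+1,b)$, and likewise on the left. Since $\|G_J(x,x)\|\le C/(\varepsilon\mu(J)^2)$, Eq. (12) follows. ∎

## III. Results and discussions

### A. The ground-state polaron

Let $p_1$ and $p_2$ be the centers on the ring with the smallest and next smallest $|\varphi_p|$. Let $D$ be the core of $p_1$ if $|\varphi_{p_1}|\le1/(3L)$, which holds for two thirds of all $\theta$. Otherwise let $D$ be the union of the two cores. Thus $D$ has at most four sites in regime A and at most eight in regime B.

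**Theorem 1.** There are absolute constants $\kappa,K>0$ with the following property. For each $\eta>0$, let $V/t$ and $L$ exceed thresholds that depend only on $\eta$, and let $U$ be in regime A or B. Then for every $\theta$, every ground state of Eq. (2) satisfies

$$\rho_x\le(t/V)^{\kappa\,\mathrm{dist}(x,D)}.$$

Suppose also that $|v_x|\ge V/L^2$ for all $x$. Then every ground state has the atom number of the free Fermi sea, and

$$Z\ge1-3\sqrt{t/V},\qquad\mathrm{IPR}\ge\frac1{|D|}-C(t/V)^\kappa .$$

The extra condition keeps levels away from the Fermi energy, so that $|\mathrm{FS}\rangle$ is unambiguous. It excludes a fraction $O(1/L)$ of phases. It holds at $\theta=0$ unless $4$ divides $L$.

**Theorem 2.** For each $\eta\in(0,1)$ there is $U_\eta$ with the following property. If $U_\eta\le|U|\le(1-\eta)U_c$ and $L$ is large, then in every ground state the total impurity probability on all bonds with $|\varphi_p|\le0.02$ is at most $C(t/U)^2$.

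In regime A this probability tends to one, so Eq. (1) is an asymptotically exact boundary. The mechanism is visible in Eq. (9). All dimers have the same energy at leading order. Virtual atomic hopping selects the most symmetric dimer, on the scale $t^2U/V^2$. Impurity tunneling favors a pair of dimers, on the scale $t^3/U^2$. At fixed $U$, a *stronger* potential therefore releases the polaron from its single bond.

### B. The polaron energy on all length scales

Define

$$\nu_n=V^{-q_n/1000}\quad(n\ge0),\qquad\mu_n=V^{-q_n/10^4}\quad(n\ge1).$$

Then $\nu_n\le\varepsilon\mu_{n+1}^3$. The *rank* of a number $\mu>0$ is the least $n\ge0$ with $\mu>\mu_{n+1}$. For $r=\lfloor q_n/5\rfloor$ and $\mu(J)\ge\mu_{n+1}$, the prefactor in Eq. (12) is at most $V^{-q_n/250}$.

**Proposition.** In regimes A and B, the following hold as long as $q_{n+1}\le L/1000$.

- $(\mathrm P_n)$ For $|m|\le2\mu_n$, the gap of $H_n(m)$ is at least $c_2\varepsilon/q_n^2$, and
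$$|f_n(m)-e_n-\Gamma(m)|\le\Gamma(m)/20 .$$
If $n\ge1$, then also $|f_n(m)-f_{n-1}(m)|\le\nu_{n-1}$.
- $(\mathrm Q_n)$ For every $\theta$ and every interval $J$ for which $\mu(J)$ has rank $n$,
$$E(J)\ge e_n+0.8\,\Gamma(\mu(J)).$$

*Proof.* Lemma 3(b) gives $(\mathrm P_0)$. For $j\le n$ we have $|e_n-e_j|\le2\nu_j$, which is negligible compared with $\Gamma(\mu_{j+1})$. Any instance of $(\mathrm Q_j)$ already proved can thus be used in the form

$$E(J)\ge e_n+0.79\,\Gamma(\mu(J)).\tag{15}$$

**Step 1: $(\mathrm Q_0)$ when $\mu(J)>\mu_0$.** Suppose the bound fails, and let $\Psi$ be a ground state of $H_J$. Take a fixed radius $r\ge40(C_1+1)$, and put $\ell=2r+1$. By Lemma 3(a), all windows of radius $r$ are clear at the energy $E(J)$. At a site where $u_x$ is largest, Eq. (12) gives $u_x\le\mu_0^{-4}V^{-1}u_x$, which is impossible.

**Step 2: the rest of $(\mathrm Q_n)$.** Let $\mu=\mu(J)\le\mu_0$ have rank $n$. Descending by factors of two, we may assume the bound for all intervals with $\mu(J')\ge2\mu$. Suppose that $E(J)<e_n+0.8\Gamma(\mu)$, and let $\Psi$ be a ground state of $H_J$.

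Call a core in $J$ *competitive* if $|\varphi_p|<2\mu$. Convexity gives $\Gamma(2\mu)\ge2\Gamma(\mu)$. By Eq. (15), an interval $J'\subset J$ without a competitive core has

$$E(J')-E(J)\ge0.39\,\Gamma(\mu(J')),$$

so every window without a competitive core is clear.

Apply Lemma 4 with $r=\lfloor q_n/5\rfloor$. The maximum of $u_x$ must lie within distance $r$ of a competitive center $p$. By Eq. (4), all other competitive centers are more than $2q_n$ away. Hence $u_x\le V^{-q_n/250}\max u$ on both sides of each boundary bond of $I_n(p)$.

Restricting $\Psi$ to $I_n(p)$ gives a trial state, so

$$E(I_n(p))\le E(J)+2V^{-q_n/250}.$$

On the other hand, $\mu\le|\varphi_p|<2\mu_n$. Equation (8) and $(\mathrm P_n)$ then give

$$E(I_n(p))\ge e_n+0.95\,\Gamma(\mu)-\nu_n .$$

These inequalities contradict our supposition, because $\nu_n\ll\Gamma(\mu)$.

**Step 3: the gap in $(\mathrm P_{n+1})$.** Put $q=q_{n+1}$ and let $|m|\le2\mu_{n+1}$. Every other center in $I_{n+1}(p)$ has $|\varphi|\ge1/(4q)$, which has rank at most $n$. By Eqs. (8) and (15), intervals in $I_{n+1}(p)$ that do not contain the central core are clear in the box for all

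$$E\le e_n+c_3\varepsilon/q^2,$$

with $c_3$ small.

By Lemma 4, an eigenvector of $H_{n+1}(m)$ with such an energy has $u_x\le V^{-q_n/250}$ for $|x-p|\ge q_n/2-1$. Now confine the impurity to $I_n(p)$. By the min–max principle, each of the two lowest levels that lies below this energy changes by at most $CqV^{-q_n/250}$.

Next use Lemma 2 to cut the two boundary bonds of $\Lambda_{q_n}(p)$. This leaves $H_n(m)$ and two free regular intervals, whose gaps are at least $cV/q$ by Lemma 1. Since $f_n(m)=e_n+O(\varepsilon\mu_{n+1}^2)$, we obtain

$$|f_{n+1}(m)-f_n(m)|\le\nu_n,\qquad\mathrm{gap}_{n+1}\ge\min\Big(\mathrm{gap}_n,\frac{c_3\varepsilon}{2q^2}\Big)-2\nu_n .$$

Choose $c_2\le c_3/4$. As $q^2\ge2q_n^2$, the new gap is at least $c_2\varepsilon/q^2$.

**Step 4: the curvature in $(\mathrm P_{n+1})$.** Changing $m$ changes the interacting and free box Hamiltonians by at most $CVq|m|$ in norm. By the gap bound, $f_n$ and $f_{n+1}$ are analytic on the disk $|m|\le c\varepsilon/(Vq^3)$, and they vary by at most $1$ there.

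Put $a_j=f_j''(0)/2$. For $j=n,n+1$ and $|m|\le2\mu_{n+1}$, evenness and Cauchy's estimate give

$$|f_j(m)-e_j-a_jm^2|\le V^{11}q^{12}m^4\le\varepsilon\mu_{n+1}m^2 .$$

Comparing $f_n$ and $f_{n+1}$ at $m=0$ and $m=\mu_{n+1}$, we find

$$|a_{n+1}-a_n|\le2\varepsilon\mu_{n+1}+2\nu_n/\mu_{n+1}^2\le4\varepsilon\mu_{n+1}.$$

These increments are summable, and $a_0=\Gamma''(0)/2+O(\zeta)$. Hence $a_{n+1}=\Gamma''(0)/2+O(\zeta+\varepsilon\mu_1)$. Since $\Gamma(m)=\Gamma''(0)m^2/2+O(\varepsilon m^4)$, this proves $(\mathrm P_{n+1})$. ∎

### C. Localization of the ground-state polaron

We now prove the density bound in Theorem 1. Let $E_0$ be the ground-state energy relative to the free Fermi sea. Let $\mu_L$ be the smallest $|\varphi_p|$ among the centers not used in $D$. The phases of the centers form a grid of spacing $1/L$, so

$$\mu_L\ge2|\varphi_{p_1}|,\qquad\frac2{3L}\le\mu_L\le\frac2L .$$

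For large $L$, the rank $n$ of $\mu_L$ is covered by the Proposition. Equation (8), $(\mathrm P_n)$ and convexity give

$$E_0\le f_n(\varphi_{p_1})+\nu_n\le e_n+0.55\,\Gamma(\mu_L).$$

By Eq. (15), every window that avoids $D$ is clear at the energy $E_0$.

Let $k=\mathrm{dist}(x,D)$, and take the window of radius $r=\min(k-1,\lfloor L/8\rfloor)$ around $x$. Equation (4) and the lower bound on $\mu_L$ give $\mu(J)\ge c/k$. Lemma 4 then yields

$$u_x\le Ck^4V^{C_1-r/40}\le V^{-k/400}$$

for all $k\ge k_0$, where $k_0$ is absolute.

It remains to treat $1\le k<k_0$. A one-site window gives $u_x\le C/W$ on a blocked site. The same bound follows on an open site between two blocked ones. This leaves the sites in other wells.

In both regimes, the six sites on either side of a chosen core are blocked, open, blocked, blocked, open, blocked. Take a long fixed interval $J$ that starts with these six sites and contains $x$. It is clear, and $\mu(J)\ge c$. By Eqs. (13) and (14), its near end contributes at most $C\varepsilon^{-1}W^{-4}\le CV^{-1/2}$ to $u_x$. The far end is negligible by the decay just proved.

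Thus $\rho_x\le C/V$ for $1\le k<k_0$. The density bound follows with $\kappa=\min\big(\frac1{200},\frac1{2k_0}\big)$. ∎

We also obtain the polaron energy. Restricting the ground state to the set $I_0(p_i)$ that carries most of its weight, and using Lemma 3(b), gives $E_0=e_*+O(\zeta+\varepsilon/L^2)$. Relative to a free impurity at rest, and with the same error,

$$E_P\simeq\min(U,0)+t-\frac{t^2}{|U|}+\begin{cases}t^2g(0)&\text{in regime A},\\[2pt] t^2g(s/2)-\dfrac{t^3}{2U^2}&\text{in regime B},\end{cases}$$

where $g$ is evaluated at $|U|$.

### D. Residue and inverse participation ratio

Let $\psi_j$ and $\omega_j$ now denote the modes and energies of $h$ on the ring. Let $N_j$ be the probability of a particle or hole excitation in mode $j$, so that $1-Z\le\sum_jN_j$. Since $\sum_j|\omega_j|N_j\le E_0+2\le2$, the modes with $|\omega_j|\ge\sqrt V$ contribute at most $2/\sqrt V$.

For the remaining modes, use the operator $A_j=c_j-\psi_j(X)c_X$, which commutes with the interaction. We have $[A_j,H]=\omega_jA_j+R_j$, where $R_j$ involves only sites within distance one of $X$. Explicitly,

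$$\|R_j\Psi\|^2+\|R_j^\dagger\Psi\|^2\le CV^2Y_j,\qquad Y_j=\sum_x\rho_x\sum_{|y-x|\le1}\psi_j(y)^2 .$$

For $\omega_j>0$, the identity $(H-E+\omega_j)A_j\Psi=-R_j\Psi$ holds, where $E$ is the lowest eigenvalue of $H$. For $\omega_j<0$ we use $A_j^\dagger$ instead. In both cases,

$$N_j\le CV^2Y_j/\omega_j^2 .$$

Assign to mode $j$ the largest Fibonacci number $q\le L/1000$ with $|\omega_j|\le c_0V/(2q+1)$. Then $q\ge c\min(\sqrt V,L)$. Also $|\omega_j|\ge cV/q^2$; at the largest $q$ this uses the remark after Lemma 1.

The boxes $\Lambda_q(p_i)$ are admissible. Inside them, Lemma 1 expresses $\psi_j$ through its two values just outside. It gives $\sum_j\psi_j(y)^2\le V^{-q/3}$ for $|y-p_i|\le q/2$, where the sum runs over the modes assigned to $q$. The impurity weight outside these regions, or next to their ends, is at most $V^{-cq}$ by Sec. III C.

The modes assigned to $q$ therefore contribute at most $Cq^4V^{-cq}$. The sum over $q$ is below $V^{-1/2}$, so $Z\ge1-3/\sqrt V$.

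This bound holds for every ground state, which fixes the atom number. Finally, $|z_x|^2\le\rho_x$, so the weight of $z$ outside $D$ is $O(V^{-\kappa})$. The Cauchy–Schwarz inequality on $D$ gives the bound on the IPR and completes Theorem 1. ∎

Reference [3] reported a residue that grows with $V$ for repulsion but falls for attraction, and interpreted the latter as molecule formation. In regimes A and B the residue tends to one for both signs. More generally, for even $L$ the shift $\theta\to\theta+\pi$ is a lattice translation. The particle-hole map then makes the ground states at $\pm U$ equivalent for every $V$.

### E. The boundary of the single-bond phase

To prove Theorem 2, let $U_\eta\le U\le(1-\eta)U_c$. Then $W=U$ and $\zeta\le CU^{-3}$.

By Eq. (11), there is an open arc of phases for which a pair block has an eigenvalue below $g(0)-c\tau$. Choose a pair with its phase in this arc and with no exceptional site nearby. This is possible for small $\delta$ and large $L$, because only finitely many phases must be avoided. The sea pattern is then unique, and Eq. (9) gives

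$$E_0\le-1-1/U+g(0)-cU^{-2}.$$

Now let $p$ be any bond with $|\varphi_p|\le0.02$, and take $J=\{|x-p|\le\frac92\}$. The four sites on each side of the bond are blocked, open, blocked, blocked. Thus $J$ contains one dimer, and Eq. (9) gives $E(J)-E_0\ge cU^{-2}$.

It follows that $\|G_J\|\le CU^2$, while Eq. (14) supplies a factor $CU^{-3}$ on each side. Therefore

$$u_{p\pm1/2}\le\frac CU\big(u_{p-11/2}+u_{p+11/2}\big).$$

Squaring and summing over all such bonds proves Theorem 2. ∎

The same estimate shows that both bonds of a core are used in regime B. Take an interval that contains one of the bonds, the three sites leading to the other, and the six outer sites. Its energy exceeds $E_0$ by at least $cU^{-2}$. The amplitude on each bond is therefore at most $C$ times that on the other, plus $O(U^{-2})$.

## IV. Conclusions and outlooks

We have proved that a half-filled Aubry–André Fermi sea localizes a clean impurity in the exact many-body ground state, with bounds uniform in the system size. This establishes the ground-state prediction of Ref. [3] in regimes A and B without a variational assumption. The analysis also gives the position of the polaron, its energy, and a residue near one for either sign of the interaction. The localized region has internal structure that is absent from the variational phase diagram, and the single-bond phase ends on the line $|U|\simeq1.21\,(tV^2)^{1/3}$.

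We have not proved exponential localization in the window $U_c/K<|U|<(1+\eta)U_c$, where the best trap need not be symmetric. Nor have we treated $|U|<K\sqrt{tV}$, where larger clusters of dimers compete. The onset of localization at moderate $V$ and the localization of excited states also lie outside these theorems.

## References

[1] M. Schreiber *et al.*, Science **349**, 842 (2015).

[2] S. Aubry and G. André, Ann. Isr. Phys. Soc. **3**, 133 (1980).

[3] H. Hu, A.-B. Wang, S. Yi, and X.-J. Liu, Phys. Rev. A **93**, 053601 (2016); arXiv:1512.08665.

[4] F. Chevy, Phys. Rev. A **74**, 063628 (2006).

[5] C. W. Duncan *et al.*, *Spin localization of a Fermi polaron in a quasirandom optical lattice*, arXiv:1611.03088.

[6] X.-D. Bai *et al.*, *Polaron in a non-abelian Aubry-André-Harper model with p-wave superfluidity*, arXiv:1801.09016.

[7] A. V. Sadovnikov and A. N. Rubtsov, *Localization pattern of a mobile impurity in the disordered Kitaev chain*, arXiv:2606.21499.

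[8] P. Brighi, A. A. Michailidis, K. Kirova, D. A. Abanin, and M. Serbyn, arXiv:2111.08603.

[9] P. Sierant, T. Chanda, M. Lewenstein, and J. Zakrzewski, arXiv:2212.07107.

[10] V. Mastropietro, arXiv:1509.03246 and arXiv:1604.08264.

[11] J. Fröhlich, T. Spencer, and P. Wittwer, Commun. Math. Phys. **132**, 5 (1990).

[12] Q. Niu and F. Nori, Phys. Rev. Lett. **57**, 2057 (1986).

[13] J. Fröhlich, Ann. Inst. Henri Poincaré A **19**, 1 (1973).

[14] M. E. H. Ismail and R. Zhang, Adv. Math. **109**, 1 (1994); T. H. Koornwinder, arXiv:math/0511148.

[15] P. B. Wiegmann and A. V. Zabrodin, arXiv:cond-mat/9312088.
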